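\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\m{{\mathfrak{m}}}
\def\n{{\mathfrak{n}}}
\def\q{^{[q]}}
\def\ehk{e_{HK}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Square root bounds]{Square Root Bounds for the Hilbert-Kunz Multiplicity and the F-signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

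\begin{abstract}
Among singularities whose F-signature is bounded away from zero, we prove that log discrepancies tend to infinity with the dimension $d$, at least as fast as $\sqrt d$. This comes from a new comparison of multiplicities, in which the classical factor $d!$ is replaced by roughly its square root. We also show that a Gorenstein ring with Hilbert-Kunz multiplicity below $1+1/\sqrt{d+1}$ is strongly F-regular.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$. The letter $q$ always stands for a power of $p$, and $\ell$ for length. By a theorem of Monsky \cite{M}, the limit
$$\ehk(R)=\lim_{q\to\infty}\ell(R/\m\q)/q^d$$
exists. It is the Hilbert-Kunz multiplicity of $R$. It is at least $1$, and for formally unmixed rings it equals $1$ exactly when $R$ is regular \cite{WY1}. We write $e$ for the Hilbert-Samuel multiplicity of $R$, and never for the base of the natural logarithm.

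If $R$ is F-finite, let $I_q$ be the ideal of elements that are sent into $\m$ by every additive map $\phi\colon R\to R$ satisfying $\phi(r^qr')=r\phi(r')$. The F-signature \cite{HL,T} and the F-pure threshold of $\m$ \cite{TW} are
$$s=s(R)=\lim_{q\to\infty}\frac{\ell(R/I_q)}{q^d},\qquad
\fpt(\m)=\lim_{q\to\infty}\frac{\max\{n:\m^n\not\subseteq I_q\}}{q}.$$
One has $0\le s\le 1$, and $s>0$ if and only if $R$ is strongly F-regular \cite{AL}. We use $\fpt(\m)$ only when $s>0$.

A small value of $\ehk(R)$, or a large value of $s$, should force the singularity to be mild. The standard result of this kind is the following.

\begin{theorem}[Blickle-Enescu \cite{BE}, Aberbach-Enescu \cite{AE}]\label{old}
If $R$ is formally unmixed of dimension $d\ge 2$ and $\ehk(R)<1+\max\{1/d!,\,1/e\}$, then $R$ is Gorenstein and F-regular.
\end{theorem}

The factorial comes from the inequality
$$e\le d!\,\ehk(R).$$
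It recurs in the lower bounds for $\ehk(R)$ of \cite{AE,AE1} and of Celikbas, Dao, Huneke and Zhang \cite{CDHZ}. Hanes \cite{Ha} refined this inequality in terms of the embedding dimension. For the F-signature, the following was proved very recently.

\begin{theorem}[Luo-Polstra \cite{LP}]\label{lp}
If $R$ is F-finite and strongly F-regular of dimension $d\ge1$, then $e\le d!/s^{d-1}$ and $\fpt(\m)\ge s$.
\end{theorem}

The lower bound for $\fpt(\m)$ here does not grow with $d$, and the threshold $1/d!$ in Theorem \ref{old} decays very quickly. This suggests a question.

\begin{question}\label{question}
What do an upper bound on $\ehk(R)$ and a lower bound on $s(R)$ say about $R$ when the bounds are fixed and the dimension is large?
\end{question}

The conjecture of Watanabe and Yoshida \cite{WY3}, that quadrics have the least Hilbert-Kunz multiplicity among singular rings, concerns the other end of the scale, where $\ehk(R)-1$ is exponentially small in $d$. See \cite{ES,AE1,AC,CR} for complete intersections and for low dimension.

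Our main result says that, with the F-signature bounded below, singularities are forced to become milder as the dimension grows.

\begin{theorem}\label{mainintro}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\ge2$.
\begin{enumerate}
\item One always has
$$e\le 4\,\ehk(R)\,\bigl(3d\log(16\,\ehk(R))\bigr)^{d/2}.$$
\item If $R$ is F-finite and $s=s(R)>0$, then
$$e\le\Bigl(\frac{3d\log(4/s)}{s^2}\Bigr)^{d/2}
\quad\text{and}\quad
\fpt(\m)\ge\frac{s^{1+1/d}}{5}\sqrt{\frac{d}{\log(4/s)}}.$$
\end{enumerate}
\end{theorem}

For example, when $e=d!$ the classical inequality says nothing about $\ehk(R)$, while (1) shows that $\ehk(R)$ is exponentially large in $d$ (Corollary \ref{expo}). By (2), a $\mathbb Q$-Gorenstein singularity with F-signature at least $\delta$ can have a divisor of log discrepancy at most $a$ over its closed point only if its dimension is bounded in terms of $\delta$ and $a$ (Corollary \ref{mld}). None of the constants depends on $p$.

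For Gorenstein rings we obtain two further statements. The hypothesis of the second involves neither the dimension nor the characteristic.

\begin{theorem}\label{gorintro}
Let $(R,\m)$ be an F-finite Gorenstein local ring of dimension $d\ge 2$.
\begin{enumerate}
\item One has $\ehk(R)-1\ge(1-s)/\sqrt{d+1}$. In particular, $R$ is strongly F-regular if $\ehk(R)<1+1/\sqrt{d+1}$.
\item If $d\ge4$, the ring $\gr_\m R$ is Gorenstein, and $\ehk(R)\le 21/20$, then the $a$-invariant of $\gr_\m R$ is at most $-\sqrt d/10$.
\end{enumerate}
\end{theorem}

These results do not answer Question \ref{question} completely. We have not been able to decide whether a threshold independent of $d$ forces F-regularity, nor whether $\sqrt d$ can be replaced by $d$ in the bound for $\fpt(\m)$.

Section 1 proves Theorem \ref{gorintro}(1), starting from an inequality of \cite{CDHZ}. Section 2 contains the main idea. Each arc through the closed point gives a quotient of $R/\m\q$, after an extension of scalars, that is a degeneration of $k[z_1,\dots,z_d]/(z_1^q,\dots,z_d^q)$. We play different arcs against each other. If $e$ is large, a count of conditions produces an element that acts almost injectively on one such quotient and almost as zero on others. The square root appears because the degrees of the monomials in the truncated polynomial ring are concentrated in a window of width about $q\sqrt d$. The remaining theorems are proved in Section 3.

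Several ingredients have precedents. Determinants are used to bound lengths in \cite[Proposition 2.1]{CDHZ}, and Proposition \ref{estimates}(1) is close in content to the valuative bound on splitting ideals in \cite{LP}. Bounding the rank of a multiplication map by two tails of the monomial count is the device of Croot, Lev and Pach \cite{CLP}; see also \cite{EG}. Volumes of slices of the cube were used to estimate $\ehk$ in \cite{WY3,AE1}. Creating functions of high multiplicity by counting conditions is standard in birational geometry.

\section{The Gorenstein Case}

We begin with a reduction that is used throughout.

\begin{discussion}\label{reduce}
There is a flat local map $(R,\m)\to(R',\m')$ with $\m R'=\m'$, where $R'$ is complete with algebraically closed residue field. It preserves $d$, $e$, $\ehk$ and the Gorenstein property, and it changes the associated graded ring by an extension of the base field. If $R$ is F-finite, it also preserves $s$ \cite[Theorem 5.6]{Y}.

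We also use the associativity formulas
$$e(R)=\sum_P\ell(R_P)\,e(R/P),\qquad \ehk(R)=\sum_P\ell(R_P)\,\ehk(R/P),$$
where $P$ runs over the primes with $\dim R/P=d$. The second shows that a Cohen-Macaulay ring with $\ehk(R)<2$ is a domain.
\end{discussion}

Let $S_d$ denote the sum of $d$ independent random variables, each uniform on $[0,1]$. Its density is unimodal and symmetric about $d/2$, and its variance is $d/12$.

\begin{lemma}\label{volume}
Let $R$ be complete and Cohen-Macaulay, and let $\bs x=x_1,\dots,x_d$ generate a reduction of $\m$. If $n_q$ are nonnegative integers with $n_q/q\to\tau$, then
$$\lim_{q\to\infty}\ell\bigl(R/(\m^{n_q}+(\bs x)\q)\bigr)/q^d=e\cdot\PP(S_d\le\tau).$$
\end{lemma}

\begin{proof}
Choose a coefficient field $k$. Then $R$ is free of rank $e$ over $k[[\bs x]]$. Hence $\ell(R/((\bs x)^n+(\bs x)\q))$ is $e$ times the number of points of $\{0,\dots,q-1\}^d$ with coordinate sum less than $n$. There is an $r$ with $(\bs x)^n\subseteq\m^n\subseteq(\bs x)^{n-r}$ for all $n\ge r$, and the lemma follows.
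\end{proof}

\begin{proposition}\label{dilworth}
In the situation of Lemma \ref{volume}, assume that $k$ is perfect and $d\geq 1$. Let $\mu$ be the largest number of minimal generators of an ideal of $R/(\bs x)$. Then
$$\mu\cdot\ehk(R)\ge \frac{e}{\sqrt{d+1}}.$$
\end{proposition}

\begin{proof}
Put $\overline R=R/(\bs x)$. By induction on $n$, every submodule of $\overline R^{\,n}$ is generated by $n\mu$ elements. So the same is true of every submodule of an $\overline R$-module with $n$ generators.

View $M=R/(\bs x)\q$ as an $\overline R$-module through $r\mapsto r^q$. Since $k$ is perfect, this does not change lengths, and $M$ has $\ell(R/\m\q)$ generators. For any $j$, the ideal $\m^jM$ is an $\overline R$-submodule, and its number of generators is $\ell(\m^jM/\m\q\m^jM)$. Therefore
$$\mu\cdot\ell(R/\m\q)\ge\ell(\m^jM/\m^{j+q}M).$$
Take $j=\lfloor(d-1)q/2\rfloor$. Lemma \ref{volume} gives $\mu\,\ehk(R)\ge e\beta$, where
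$$\beta=\PP\Bigl(\frac{d-1}2\le S_d\le\frac{d+1}2\Bigr).$$
This $\beta$ is the value of the density of $S_{d+1}$ at its center, and so is the maximum of that density. Among densities bounded by $\beta$, the uniform one on an interval of length $1/\beta$ has the least variance. Thus $1/(12\beta^2)\le(d+1)/12$, that is, $\beta\ge1/\sqrt{d+1}$.
\end{proof}

\begin{theorem}\label{gor}
If $R$ is an F-finite Gorenstein local ring of dimension $d\ge2$, then
$$\ehk(R)\ge 1+\frac{1-s}{\sqrt{d+1}}.$$
\end{theorem}

\begin{proof}
We may assume that $\ehk(R)<2$ and that $R$ is not regular. By Discussion \ref{reduce} we may assume that $R$ is a complete domain with algebraically closed residue field. Let $\bs x$ and $\mu$ be as in Proposition \ref{dilworth}, and note that $\mu<e$. For a reduced F-finite Gorenstein local ring with infinite perfect residue field, \cite[Theorem 1.2]{CDHZ} states that $\ehk(R)\ge(e-s\mu)/(e-\mu)$. Rearranging, and using $\ehk(R)\ge1$, we get
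$$e\,(\ehk(R)-1)\ge\mu\,(\ehk(R)-s)\ge\mu\,\ehk(R)\,(1-s).$$
Now apply Proposition \ref{dilworth}.
\end{proof}

\begin{remark}
If $R$ is not strongly F-regular, then $s=0$, and so $\ehk(R)\ge1+1/\sqrt{d+1}$. This completes the proof of Theorem \ref{gorintro}(1).
\end{remark}

\section{Arcs and Truncated Polynomial Rings}

In this section $R$ is a complete local domain of dimension $d\ge2$ with algebraically closed coefficient field $k$. Thus $k$ lies in the subring $R^q$ of $q$th powers, and $R$ is a finite $R^q$-module of rank $q^d$. No further assumption is made on the singularity.

Put $V=k[[y]]$ and $L=k((y))$, and let $\ord$ be the $y$-adic valuation. Let $b$ be the least common multiple of the numbers $v(\m)$, as $v$ runs over the finitely many Rees valuations of $\m$. We refer to \cite{SH} for Rees valuations and for the integral closure $\overline{\m^N}$.

\begin{definition}
An \emph{arc} is a local $k$-algebra homomorphism $\gamma\colon R\to V$ such that $\gamma(\m)V=y^bV$ and $R_{\ker\gamma}$ is regular. We also write $\gamma$ for the induced $V$-algebra map $R\otimes_kV\to V$.
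\end{definition}

Fix $q$. An arc makes $V$ and $L$ into $R^q$-algebras, by restriction. Set
$$T_\gamma=R\otimes_{R^q}L.$$

\begin{lemma}\label{cube}
There is an isomorphism $T_\gamma\cong L[z_1,\dots,z_d]/(z_1^q,\dots,z_d^q)$ of $L$-algebras.
\end{lemma}

\begin{proof}
Let $P=\ker\gamma$. Since $V$ is finite over $R/P$, we have $\dim R/P=1$ and $\dim R_P=d-1$. The map $\gamma$ extends to $R_P\to L$, and $T_\gamma=R_P\otimes_{(R_P)^q}L$. By Kunz's theorem \cite{Ku}, $R_P$ is free over $(R_P)^q$, necessarily of rank $q^d$. So $\dim_LT_\gamma=q^d$.

The residue field of $R_P$ is a field of Laurent series in one variable over $k$, so it is generated over its $q$th powers by one element. Lift that element to $t_d\in R_P$, and let $t_1,\dots,t_{d-1}$ generate $PR_P$. Then $t_1,\dots,t_d$ generate $R_P/P\q R_P$ as an algebra over $(R_P)^q$. Hence the elements $z_i=t_i\otimes1-1\otimes\gamma(t_i)$ generate $T_\gamma$ over $L$. They satisfy $z_i^q=0$, and comparing dimensions finishes the proof.
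\end{proof}

Let $\n_\gamma$ be the maximal ideal of $T_\gamma$. It is the kernel of the map $T_\gamma\to L$ induced by $\gamma$. Let $\Lambda_\gamma$ be the image of $R\otimes_kV$ in $T_\gamma$. This is $R\otimes_{R^q}V$ modulo its torsion, so it is a $V$-algebra that is free of rank $q^d$. Put
$$\overline V=V/y^{qb}V,\qquad C=(R/\m\q)\otimes_k\overline V,\qquad \Gamma_\gamma=\Lambda_\gamma/y^{qb}\Lambda_\gamma .$$
For $u\in\m$ we have $u^q\otimes1=1\otimes\gamma(u)^q\in y^{qb}\Lambda_\gamma$. Thus \emph{every $\Gamma_\gamma$ is a quotient ring of the one ring $C$}.

For a finite $\overline V$-module $M$, define the normalized length
$$\lambda(M)=\frac{\ell_V(M)}{qb\cdot q^d}.$$
Then $\lambda(\Gamma_\gamma)=1$ and $\lambda(C)=\ell(R/\m\q)/q^d$.

\begin{proposition}\label{estimates}
Let $\gamma$ be an arc and let $g\in R\otimes_kV$.
\begin{enumerate}
\item $\lambda(\Gamma_\gamma/g\Gamma_\gamma)\le\ord(\gamma(g))/(qb)$.
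\item If the image of $g$ in $T_\gamma$ lies in $\n_\gamma^n$, then $\lambda(g\Gamma_\gamma)\le2\exp\bigl(-3n^2/(2dq^2)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the subscript $\gamma$.

(1) We may assume that $\gamma(g)\ne0$. Since $g-\gamma(g)$ is nilpotent in $T$, multiplication by $g$ on $\Lambda$ has determinant $\gamma(g)^{q^d}$. So $\ell_V(\Lambda/g\Lambda)=q^d\ord(\gamma(g))$, and $\Gamma/g\Gamma$ is a quotient of $\Lambda/g\Lambda$.

(2) The $V$-module $g\Lambda$ is free of rank $\dim_LgT$, and it maps onto $g\Gamma$. Hence $\lambda(g\Gamma)\le q^{-d}\dim_LgT$. For every integer $j$ we have $g\n^j\subseteq\n^{j+n}$, where $\n^j=T$ for $j\le0$. Therefore
$$\dim_LgT\le\dim_LT/\n^j+\dim_L\n^{j+n}.$$
Let $Z$ be the sum of $d$ independent random variables uniform on $\{0,\dots,q-1\}$, and let $m=d(q-1)/2$ be its mean. By Lemma \ref{cube}, the right side equals $q^d\bigl(\PP(Z<j)+\PP(Z\ge j+n)\bigr)$. With $j=\lceil m-n/2\rceil$, this is at most $q^d\,\PP(|Z-m|\ge n/2)$.

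For $\tau>0$, the expectation of $\exp(\pm\tau(Z-m))$ is
$$\Bigl(\frac{\sinh(q\tau/2)}{q\sinh(\tau/2)}\Bigr)^d\le\Bigl(\frac{\sinh(q\tau/2)}{q\tau/2}\Bigr)^d\le\exp\Bigl(\frac{dq^2\tau^2}{24}\Bigr).$$
Markov's inequality with $\tau=6n/(dq^2)$ now gives
$$\PP(|Z-m|\ge n/2)\le2\exp\bigl(-3n^2/(2dq^2)\bigr).\qedhere$$
\end{proof}

We next find arcs along which a given element has small order. If $W\subseteq R$ is a finite-dimensional $k$-subspace, we write elements of $W\otimes_kV$ as power series in $y$ with coefficients in $W$.

\begin{lemma}\label{findarc}
Let $g=\sum_{i\ge0}g_iy^i\in W\otimes_kV$, and suppose that $g_0\notin\overline{\m^N}$. Then there is an arc $\gamma$ with $\ord(\gamma(g))<Nb$. In particular, arcs exist.
\end{lemma}

\begin{proof}
Some Rees valuation $v$ of $\m$ has $v(g_0)<Nv(\m)$. It corresponds to a prime divisor $E$ on the normalized blowup $Y$ of $\m$, and $E$ is a projective variety over $k$. Since $R$ is excellent, there is a nonzero $c\in R$ with $R_c$ regular, and the regular locus of $Y$ is open.

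Choose a closed point $\xi\in E$ at which both $Y$ and $E$ are regular, and which lies on no component other than $E$ of the divisors defined by $g_0$, $c$ and $\m\mathcal O_Y$. Extend a local equation $y$ of $E$ to a regular system of parameters of $\widehat{\mathcal O}_{Y,\xi}$, and set the other parameters equal to zero. This gives a local $k$-algebra map $\gamma_0\colon R\to V$ with
$$\ord(\gamma_0(g_0))=v(g_0),\qquad\gamma_0(\m)V=y^{v(\m)}V,\qquad\gamma_0(c)\ne0.$$
Composing with $y\mapsto y^{b/v(\m)}$, we obtain an arc $\gamma_1$ for which $n_0=\ord(\gamma_1(g_0))$ is less than $Nb$.

It remains to prevent cancellation among the terms of $g$. For $\alpha\in k^\times$, let $\gamma^\alpha$ be the arc obtained by composing $\gamma_1$ with $y\mapsto\alpha y$. The coefficient of $y^{n_0}$ in $\gamma^\alpha(g)=\sum_iy^i\gamma^\alpha(g_i)$ is a polynomial in $\alpha$. The $i$th summand contributes only in degree $n_0-i$, and the contribution of $i=0$ is nonzero. As $k$ is infinite, some $\alpha$ gives $\ord(\gamma^\alpha(g))\le n_0$.

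For the last assertion take $g=1$ and $N=1$.
\end{proof}

\begin{corollary}\label{separate}
Let $K\ge1$ be an integer, and let $t,\theta>0$ satisfy $K\theta^d<e\,t^d$. For all large $q$ the following holds. Given arcs $\gamma_1,\dots,\gamma_j$ with $j\le K$, there are an element $g\in R\otimes_kV$ and an arc $\gamma$ such that
$$\lambda(\Gamma_\gamma/g\Gamma_\gamma)\le t\qquad\text{and}\qquad
\lambda(g\Gamma_{\gamma_i})\le2\exp\Bigl(-\frac{3\theta^2}{2d}\Bigr)\quad\text{for }1\le i\le j.$$
\end{corollary}

\begin{proof}
Put $N=\lfloor tq\rfloor$ and $n=\lceil\theta q\rceil$. Since $R$ is a complete domain, there is an $r$ with $\overline{\m^N}\subseteq\m^{N-r}$ for all $N\ge r$ \cite[Theorem 9.1.2]{SH}. So $\ell(R/\overline{\m^N})=eN^d/d!+O(N^{d-1})$, and for large $q$ we have
$$K\binom{n+d-1}{d}<\ell(R/\overline{\m^N}).$$
Let $W\subseteq R$ be a $k$-subspace mapping isomorphically onto $R/\overline{\m^N}$. By Lemma \ref{cube} and the last inequality, the $L$-linear map
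$$W\otimes_kL\longrightarrow\bigoplus_{i=1}^jT_{\gamma_i}/\n_{\gamma_i}^n$$
has a nonzero kernel. Multiply a nonzero element of the kernel by a power of $y$ so that it becomes $g=g_0+g_1y+\cdots\in W\otimes_kV$ with $g_0\ne0$. Then $g_0\notin\overline{\m^N}$, and Lemma \ref{findarc} provides an arc $\gamma$ with $\ord(\gamma(g))<Nb$. The two inequalities are now parts (1) and (2) of Proposition \ref{estimates}.
\end{proof}

\section{Main Results}

We treat the Hilbert-Kunz multiplicity first. If $e$ is large, many of the quotients $\Gamma_\gamma$ of $C$ are nearly independent, and their lengths add up.

\begin{proposition}\label{hkineq}
Let $R$ be as in Section 2. For every integer $K\ge1$ and every $t>0$,
$$\ehk(R)\ge1+K\Bigl(1-t-(K+1)\exp\Bigl(-\frac{3t^2}{2d}\Bigl(\frac eK\Bigr)^{2/d}\Bigr)\Bigr).$$
\end{proposition}

\begin{proof}
Fix $\theta$ with $0<\theta<t(e/K)^{1/d}$, put $\varepsilon=\exp(-3\theta^2/(2d))$, and let $q$ be large. Start with $g_0=1$ and any arc $\gamma_0$. Using Corollary \ref{separate} repeatedly, choose elements $g_j$ and arcs $\gamma_j$ for $j=1,\dots,K$ such that, with $\Gamma_j=\Gamma_{\gamma_j}$,
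$$\lambda(g_j\Gamma_j)\ge1-t\qquad\text{and}\qquad\lambda(g_j\Gamma_i)\le2\varepsilon\quad\text{for }i<j.$$
Let $J_j=(g_j,\dots,g_K)C$, so that
$$C=J_0\supseteq J_1\supseteq\dots\supseteq J_K\supseteq J_{K+1}=0.$$
Since $\Gamma_j$ is a quotient of $C$, the module $J_j/J_{j+1}$ maps onto $J_j\Gamma_j/J_{j+1}\Gamma_j$. Hence
$$\lambda(J_j/J_{j+1})\ge\lambda(g_j\Gamma_j)-\sum_{i>j}\lambda(g_i\Gamma_j)\ge\lambda(g_j\Gamma_j)-2(K-j)\varepsilon.$$
Summing over $0\le j\le K$, and using $\lambda(g_0\Gamma_0)=1$, gives
$$\ell(R/\m\q)/q^d=\lambda(C)\ge1+K(1-t)-K(K+1)\varepsilon.$$
Let $q\to\infty$, and then let $\theta\to t(e/K)^{1/d}$.
\end{proof}

\begin{theorem}\label{mainhk}
Every Noetherian local ring $R$ of characteristic $p>0$ and dimension $d\ge2$ satisfies
$$e\le 4\,\ehk(R)\,\bigl(3d\log(16\,\ehk(R))\bigr)^{d/2}.$$
\end{theorem}

\begin{proof}
By Discussion \ref{reduce} we may assume that $R$ is complete with algebraically closed residue field. Each $R/P$ in the associativity formulas has $\ehk(R/P)\le\ehk(R)$. So the inequalities for these domains add up to the one for $R$, and we may assume that $R$ is a domain.

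Put $K=\lfloor4\ehk(R)\rfloor-3$. Then $K\ge1$, $K+1\le4\ehk(R)$, and $\ehk(R)<1+K/4$. Proposition \ref{hkineq} with $t=1/2$ therefore forces
$$(K+1)\exp\Bigl(-\frac3{8d}\Bigl(\frac eK\Bigr)^{2/d}\Bigr)>\frac14.$$
Thus $(e/K)^{2/d}<\frac83\,d\log(4K+4)\le3d\log(16\,\ehk(R))$, which gives the result.
\end{proof}

\begin{corollary}\label{expo}
Under the same hypotheses,
$$\ehk(R)\ge\min\Bigl\{2^{d-2},\ \frac1{16}\exp\Bigl(\frac{e^{2/d}}{12d}\Bigr)\Bigr\}.$$
In particular, if $e\ge d!$, then $\ehk(R)\ge\frac1{16}\exp(d/90)$.
\end{corollary}

\begin{proof}
If $\ehk(R)\le2^{d-2}$, then Theorem \ref{mainhk} gives $e^{2/d}\le12d\log(16\,\ehk(R))$. For the second statement use $(d!)^{1/d}\ge d/\exp(1)$ and $12\exp(2)<90$.
\end{proof}

For the F-signature two arcs suffice, because the free part of the Frobenius is seen by all arcs at once.

\begin{proposition}\label{sigineq}
Let $R$ be as in Section 2. For every $t>0$,
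$$s\le t+2\exp\Bigl(-\frac{3t^2e^{2/d}}{2d}\Bigr).$$
\end{proposition}

\begin{proof}
Put $B=C/I_qC$, so that $\lambda(B)=\ell(R/I_q)/q^d$. We claim that $C\to B$ factors through $\Gamma_\gamma$ for every arc $\gamma$.

Write $R=(R^q)^a\oplus M$ as an $R^q$-module, where $M$ has no free summand, and let $\Phi\colon R\to(R^q)^a$ be the projection. Reducing modulo the maximal ideal of $R^q$ gives a map $\overline\Phi\colon R/\m\q\to k^a$ with kernel $I_q/\m\q$. The map $\Phi\otimes1\colon R\otimes_{R^q}V\to V^a$ kills torsion, so it induces maps $\Lambda_\gamma\to V^a$ and $\Gamma_\gamma\to\overline V^{\,a}$. Since $\gamma$ sends the maximal ideal of $R^q$ into $y^{qb}V$, the composite $C\to\Gamma_\gamma\to\overline V^{\,a}$ is $\overline\Phi\otimes_k1$. Its kernel is $I_qC$, and this proves the claim.

Fix $\theta$ with $0<\theta<te^{1/d}$ and an arc $\gamma_1$. For large $q$, take $g$ and $\gamma$ from Corollary \ref{separate} with $K=1$. As $B$ is a quotient ring of both $\Gamma_\gamma$ and $\Gamma_{\gamma_1}$,
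$$\lambda(B)=\lambda(B/gB)+\lambda(gB)\le\lambda(\Gamma_\gamma/g\Gamma_\gamma)+\lambda(g\Gamma_{\gamma_1})\le t+2\exp\Bigl(-\frac{3\theta^2}{2d}\Bigr).$$
Let $q\to\infty$, and then let $\theta\to te^{1/d}$.
\end{proof}

\begin{theorem}\label{mainsig}
Let $(R,\m)$ be an F-finite strongly F-regular local ring of dimension $d\ge2$. Then
$$e\le\Bigl(\frac{3d\log(4/s)}{s^2}\Bigr)^{d/2}
\quad\text{and}\quad
\fpt(\m)\ge\frac{s^{1+1/d}}{5}\sqrt{\frac{d}{\log(4/s)}}.$$
\end{theorem}

\begin{proof}
For the first inequality we may pass to the ring $R'$ of Discussion \ref{reduce}. It has positive F-signature, so it is strongly F-regular and hence a domain. Proposition \ref{sigineq} with $t=s/2$ reads $s/4\le\exp(-3s^2e^{2/d}/(8d))$. Thus $e^{2/d}\le\frac83\,d\log(4/s)/s^2$, as required.

For the second, let $\nu_q$ be the largest integer with $\m^{\nu_q}\not\subseteq I_q$. Then $\ell(R/I_q)\le\ell(R/\m^{\nu_q+1})$, and in the limit $s\le e\cdot\fpt(\m)^d/d!$. Combining this with the first inequality,
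$$\fpt(\m)\ge\Bigl(\frac{d!\,s}{e}\Bigr)^{1/d}\ge\frac{d\,s^{1/d}}{\exp(1)}\cdot\frac{s}{\sqrt{3d\log(4/s)}}.$$
Finally, $\sqrt3\exp(1)<5$.
\end{proof}

Theorems \ref{mainhk} and \ref{mainsig} together make up Theorem \ref{mainintro}. The geometric form of the second is as follows.

\begin{corollary}\label{mld}
Let $R$ be an F-finite $\mathbb Q$-Gorenstein local ring with $s(R)\ge\delta>0$. A prime divisor over $\Spec R$ whose center has codimension $h\ge2$ has log discrepancy at least
$$\frac{\delta^{3/2}}5\sqrt{\frac h{\log(4/\delta)}}.$$
In particular, a divisor of log discrepancy at most $a$ has a center of codimension at most $\max\{1,\ 25a^2\log(4/\delta)/\delta^3\}$.
\end{corollary}

\begin{proof}
Let $P$ be the center. Free summands localize, so $s(R_P)\ge s(R)$. We may therefore assume that $P=\m$ and $h=d$. For $0\le t<\fpt(\m)$ the pair $(R,\m^t)$ is F-pure, and hence log canonical \cite{HW,Ta}. So the log discrepancy of a divisor $E$ centered at $\m$ is at least $\fpt(\m)\ord_E(\m)\ge\fpt(\m)$. Now apply Theorem \ref{mainsig}, noting that $s^{1+1/d}\ge\delta^{3/2}$.
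\end{proof}

By Theorem \ref{gor}, Corollary \ref{mld} applies with $\delta=1/2$ to every F-finite Gorenstein local ring with $\ehk(R)\le1+1/(2\sqrt{d+1})$. When the tangent cone is Gorenstein, a conclusion of the same kind holds under a hypothesis free of $d$. This is Theorem \ref{gorintro}(2).

\begin{theorem}\label{free}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\ge4$ such that $G=\gr_\m R$ is Gorenstein. If $\ehk(R)\le21/20$, then $a(G)\le-\sqrt d/10$.
\end{theorem}

\begin{proof}
The ring $R$ is Gorenstein, so by Discussion \ref{reduce} we may assume that it is as in Section 2. Proposition \ref{hkineq} with $K=1$ and $t=1/2$ gives $\exp(-3e^{2/d}/(8d))\ge9/40$. Since $\log(40/9)<3/2$, we obtain $e\le(4d)^{d/2}$. Put $\tau=\sqrt d/11$. Then
\begin{equation}\label{few}
\frac{e\,\tau^d}{d!}\le\frac{(2d/11)^d}{d!}<0.012,
\end{equation}
because the middle term decreases with $d$ and is less than $0.012$ for $d=4$.

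Let $\bs x$ generate a minimal reduction of $\m$, and put $\overline R=R/(\bs x)$ and $a=a(G)$. As $G$ is Gorenstein, $\gr_\m\overline R$ is an Artinian Gorenstein graded ring of length $e$ and socle degree $d+a$. Its Hilbert function is symmetric, so with $j=\lceil(d+a)/2\rceil$ we have $\ell(\overline R/\m^j\overline R)\le e/2$.

Let $N=\lceil\tau q\rceil$, and view
$$Q=R/\bigl(\m^{N+jq}+(\bs x)\q\bigr)$$
as an $\overline R$-module through $r\mapsto r^q$. It is generated by lifts of a $k$-basis of $R/\m\q$. We can choose these so that all but at most $\ell(R/\m^N)$ of them lie in $\m^N$. A generator in $\m^N$ is killed by $\m^j\overline R$, so it spans a submodule of length at most $e/2$. Any other generator spans one of length at most $e$. Hence
$$\ell(Q)\le e\,\ell(R/\m^N)+\frac e2\,\ell(R/\m\q).$$
Divide by $eq^d$ and let $q\to\infty$. Put $\xi=\tau+a/2$, so that $d/2+\xi\le\tau+j$. Lemma \ref{volume} and \eqref{few} give
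$$\PP\Bigl(S_d\le\frac d2+\xi\Bigr)\le0.012+\frac{\ehk(R)}2\le\frac12+0.037.$$

Gauss's inequality \cite{Pu} says that a random variable $X$ with variance $\sigma^2$, whose density is unimodal and symmetric about $0$, satisfies $\PP(|X|\le u)\ge u/(\sigma\sqrt3)$ for $0\le u\le2\sigma/\sqrt3$. For $X=S_d-d/2$ it yields
$$\PP\Bigl(S_d\le\frac d2+u\Bigr)\ge\frac12+\min\Bigl\{\frac u{\sqrt d},\frac13\Bigr\}\qquad(u\ge0).$$
Therefore $\xi\le0.037\sqrt d$, and $a=2\xi-2\tau\le(0.074-2/11)\sqrt d<-\sqrt d/10$.
\end{proof}

\begin{remark}
Suppose that $R$ is the local ring at the vertex of a standard graded normal Gorenstein ring $G$, and let $X=\Proj G$. Then $\omega_X\cong\mathcal O_X(a(G))$. So Theorem \ref{free} says that if $\ehk(R)\le21/20$, then $X$ is a Fano variety of index at least $\sqrt d/10$.

Similarly, the anticanonical cone over a Gorenstein Fano variety carries a divisor of log discrepancy $1$ over its vertex. By Corollary \ref{mld}, the F-signatures of such cones tend to zero uniformly as the dimension grows.
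\end{remark}

\begin{remark}
We have not optimized the constants. For fixed $d$, the classical inequality is better than Theorem \ref{mainhk} when $\ehk(R)$ is very large, and Theorem \ref{lp} is better than Theorem \ref{mainsig} when $s$ is very small. In the regime of Question \ref{question}, the bound on $e^{1/d}$ drops from order $d$ to order $\sqrt d$, and the bound on $\fpt(\m)$ rises from a constant to order $\sqrt d$.
\end{remark}

\begin{remark}
The $N$th Veronese subring of $k[[x_1,\dots,x_d]]$, with $p\nmid N$, has
$$e=N^{d-1},\qquad\ehk=\frac1N\binom{N+d-1}d,\qquad s=\frac1N,\qquad\fpt(\m)=\frac dN.$$
Taking $N=d$ or $N=d+1$ shows that the exponential growth in the second statement of Corollary \ref{expo} is of the correct order. On the other hand, $\fpt(\m)=sd$ in these examples, and we know of no family in which $s$ stays bounded below while $\fpt(\m)/d$ tends to zero. For the normalized volume of klt singularities in characteristic zero, a sharp comparison with the minimal log discrepancy was recently obtained by Han \cite{Han}. It would be interesting to have a sharp form of Theorem \ref{mainsig}.
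\end{remark}

\end{document}
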